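# Short-run equidistribution of pseudorandom number generators based on morphic words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generators obtained by interleaving linear congruential generators along a fixed point of a primitive morphism with well distributed occurrences (WELLDOC). The modulus $m$ is a prime or a power of two. For every dimension, every nondegenerate choice of seeds and every output segment of length at least $m^\varepsilon$, we determine up to a constant factor the frequency at which the output stops looking uniform. It is given by the spectral test of the components in a smaller dimension, which is read off from the word. The result holds exactly when no two letter counts of the word are proportional up to a subpolynomial error, a condition that is automatic for binary words. The proof rests on a power-saving bound for exponential sums whose exponents run over a short digital set.

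## Introduction

The tuples of successive outputs of a linear congruential generator (LCG) lie on a few parallel hyperplanes. Guimond, Patera and Patera [8] proposed to break up this structure by interleaving several LCGs along an aperiodic word. Balková, Bucci, De Luca, Hladký and Puzynina [1] showed that any word with the WELLDOC property will do. They also found experimentally that the Fibonacci and Tribonacci words improve LCGs considerably, even when all components are copies of one generator with one seed. They asked which morphic words have the property, and why the resulting generators do well in tests. Puzynina and Schavelev [15] answered the first question. This paper is about the second.

The WELLDOC property says that every combination of states of the components is reached at some time. With $d$ components of period $m$, this takes at least $m^d$ steps, whereas a test reads a small part of a single period. We therefore consider segments of length $m^\varepsilon$, with $\varepsilon>0$ arbitrarily small.

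Our main result, Theorem 2.3, describes the Fourier coefficients of the output $t$-tuples on any such segment. Let $t_a$ be the largest number of letters $a$ in a factor of length $t$. The combined generator passes the serial test in dimension $t$ if and only if, for each $a$, the component attached to $a$ passes the spectral test in dimension $t_a$. No relation between the seeds or the multipliers creates a further defect. We also identify the fixed points for which our estimate fails. The statements are asymptotic in $m$, and their constants are not computed.

For a single LCG, cancellation on segments of length $m^\varepsilon$ is due to Korobov [10] for powers of a fixed prime, and to Bourgain, Glibichuk and Konyagin [5] for primes. Bourgain [3] treated several generators advancing in step. In our setting the exponents follow a self-affine path in $\mathbb Z^d$, which need not be dense in any progression. The one-dimensional model is a sum of $e^{2\pi i\xi g^n/m}$ over integers $n$ with missing digits, considered over long ranges in [2]. We know of no earlier bound for such sums in the range $m^\varepsilon$. Multilinear estimates do not apply directly, since a product of very small sets can lie in a short interval.

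We show that a large sum produces an approximate subgroup that grows very little under multiplication by one block of digits. We then adapt Petridis's proof of Plünnecke's inequality [14], which Lecouvey [11] used for vector spaces, to control repeated multiplication. Because of carries, logarithmically many repetitions already span almost the whole ring, and this gives a contradiction.

Section 1 recalls the spectral test. Section 2 states the main theorem and reduces it to a bound for digital sums, which is proved in Sections 3–5. Section 6 draws the consequences for statistical tests, and Section 7 lists open problems.

## 1. Linear Congruential Generators and the Spectral Test

We write $e(x)=\exp(2\pi ix)$. The maximum norm of a vector is $\|h\|$, and $\langle x\rangle$ is the distance from $x$ to the nearest integer.

**Definition 1.1.** Let $0<\varepsilon\le1$. An integer $g$ is an *$\varepsilon$-admissible multiplier* modulo $m$ if

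- $m$ is prime and $g$ has multiplicative order at least $m^\varepsilon$, or
- $m$ is a power of two and $g\equiv5\pmod 8$.

An LCG $X_{i+1}=gX_i+c \bmod m$, with $m\ge8$, is *$\varepsilon$-admissible* if $g$ is, and $\gcd(X_1-X_0,m)\le4$.

For prime $m$, the last condition only excludes the constant sequence. For a power of two, it holds if $c$ is odd, or if $c=0$ and $X_0$ is odd. From $X_i=X_0+(X_1-X_0)(g^i-1)/(g-1)$ we get
$$\frac{X_i}{m}\equiv\frac{zg^i}{m'}+\text{const}\pmod 1. \tag{1.1}$$
Here $m'=m$ and $m\nmid z$ in the prime case, while $m'=4m$ and $8\nmid z$ in the other case.

The *spectral test* in dimension $s$ computes
$$\rho_s(g,m)=\min\Big\{\|h\| : h\in\mathbb Z^s\setminus\{0\},\ \sum_{i<s}h_ig^i\equiv0 \pmod m\Big\}.$$
This number is nonincreasing in $s$. For $h$ as in the definition, $\sum_ih_iX_{n+i}$ is constant modulo $m$.

For any sequence $(Z_n)$ of residues modulo $m$, a segment $n_0\le n<n_0+N$ and $h\in\mathbb Z^t$, put
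$$S(h)=\frac1N\sum_{n_0\le n<n_0+N}e\Big(\frac{h_0Z_n+\dots+h_{t-1}Z_{n+t-1}}m\Big).$$

**Lemma 1.2.** *If $\sum_ih_iZ_{n+i}$ takes the same value modulo $m$ for at least $\tau N$ indices of the segment, then $|S(jh)|\ge\tau/2$ for some $1\le j\le2/\tau$.*

*Proof.* Let $K=\lceil2/\tau\rceil$. The Fejér kernel $\sum_{|j|<K}(1-|j|/K)e(jx)$ is nonnegative and equals $K$ at $0$. Centering it at the repeated value and averaging gives $\tau K\le1+K\max_{0<j<K}|S(jh)|$. ∎

## 2. Morphic Words and the Main Theorem

### 2.1. Background on Words

Let $u=u_0u_1\cdots$ be an infinite word over $\{0,\dots,d-1\}$. Its *Parikh path* is $p(n)=(p_a(n))_a\in\mathbb Z^d$, where $p_a(n)$ counts the letters $a$ in $u_0\cdots u_{n-1}$. The matrix of a morphism $\sigma$ is $M=(|\sigma(b)|_a)_{a,b}$. The morphism is *primitive* if some power of $M$ is positive.

**Definition 2.1** ([1])**.** An aperiodic word $u$ has the *WELLDOC property* if, for each factor $w$ and each $q\ge1$, the vectors $p(n)$ at the occurrences $n$ of $w$ cover $(\mathbb Z/q\mathbb Z)^d$.

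**Definition 2.2.** Two distinct letters $a,a'$ are *locked* if there are positive integers $\beta,\beta'$ such that $\beta p_a(n)-\beta'p_{a'}(n)=O(n^\gamma)$ for every $\gamma>0$.

### 2.2. The Combined Generator

Take LCGs $X^{(a)}$, one for each letter, with multipliers $g_a$ and a common modulus $m$. The generator *based on $u$* outputs the next unused value of $X^{(a)}$ whenever it reads $a$. Thus $Z_n=X^{(a)}_{p_a(n)}$ for $a=u_n$. For a dimension $t\ge1$, put
$$t_a=\max\{|w|_a: w\text{ a factor of }u,\ |w|=t\},\qquad \rho=\min_a\rho_{t_a}(g_a,m).$$

**Theorem 2.3.** *Let $u$ be a fixed point of a primitive morphism, with the WELLDOC property and without locked letters. For every $\varepsilon\in(0,1]$ and $t\ge1$ there are $\delta,C>0$ such that, for all $\varepsilon$-admissible components and every segment of length $N\ge m^\varepsilon$:*

1. *$|S(h)|\le C(\|h\|/\rho)^\delta$ for all nonzero $h\in\mathbb Z^t$;*
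2. *$|S(h)|\ge1/C$ for some nonzero $h$ with $\|h\|\le C\rho$.*

*If instead two letters are locked, then (1) fails for $\varepsilon=1/2$ and some $t$, whatever $\delta$ and $C$ are.*

**Remark 2.4.** Locked letters have frequencies with a rational ratio. So there are none when the characteristic polynomial of $M$ is irreducible, as for the Tribonacci word. We shall see that WELLDOC forces $\det M=\pm1$. Hence the polynomial is always irreducible in the binary case.

On three letters the hypothesis is needed. The morphism $0\mapsto012$, $1\mapsto01$, $2\mapsto02$ has determinant $-1$, and the Parikh vectors of the return words to $0$ generate $\mathbb Z^3$. Its fixed point therefore has the WELLDOC property [15]. But the row vector $(0,1,-1)$ is fixed by $M$, so $p_1(n)-p_2(n)=O(\log n)$ by (2.1) below.

### 2.3. Reduction to Digital Sums

Let $M$ be a nonsingular $d\times d$ matrix of positive integers, with Perron eigenvalue $\theta>1$ and positive eigenvector $f$. Write its characteristic polynomial as $FF_0$, where $F_0$ collects all the cyclotomic factors. Put
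$$V=\ker F(M)=\operatorname{im}F_0(M)\subset\mathbb R^d,\qquad L=V\cap\mathbb Z^d.$$
Then $f\in V$. We use the following condition:

**(R)** For all $a\ne a'$, the projection of $V$ to the coordinates $a,a'$ is onto $\mathbb R^2$.

Let $\mathcal D$ be a finite family of finite sets $D\subset\mathbb Z^d$ such that each $D-D$ generates $\mathbb Z^d$.

**Theorem 2.5.** *Assume (R). For every $\varepsilon\in(0,1]$ there are $\delta,C>0$ with the following property. Let $g_0,\dots,g_{d-1}$ be $\varepsilon$-admissible modulo $m$, where $\gcd(m,\det M)=1$. Let $\xi\in\mathbb Z^d$ have a coordinate coprime to $m$. Let $J\ge\varepsilon\log m$, let $\omega_j$ be independent and uniform in sets $D_j\in\mathcal D$, and put $v=\sum_{j<J}M^j\omega_j$. Then*
$$\Big|\mathbb E\,e\Big(\frac1m\sum_a\xi_ag_a^{v_a}\Big)\Big|\le Cm^{-\delta}.$$

For $d=1$ and prime $m$, this is a power saving for the average of $e(\xi g^n/m)$ over the integers with about $\varepsilon\log m$ digits, all taken from a prescribed set whose differences have greatest common divisor $1$.

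We first deduce Theorem 2.3 from Theorem 2.5.

**Proposition 2.6.** *Let $u$ be as in the first part of Theorem 2.3, let $w$ be a factor, and let $\varepsilon\in(0,1]$. There are $\delta,C>0$ such that, for all $\varepsilon$-admissible multipliers modulo $m$, every $\xi$ with a coordinate coprime to $m$, and every segment of length $N\ge m^\varepsilon$,*
$$\Big|\sum_{\substack{n_0\le n<n_0+N\\ w\text{ occurs at }n}}e\Big(\frac1m\sum_a\xi_ag_a^{p_a(n)}\Big)\Big|\le CNm^{-\delta}.$$

*Proof.* Let $u=\sigma(u)$ and $t=|w|$. We first recall why $\det M=\pm1$ (see also [15]). By Mossé's theorem [12], whether a position has the form $|\sigma(u_0\cdots u_{i-1})|$ is determined by a window of fixed radius around it. So at the occurrences of a suitable factor, all vectors $p(n)$ lie in one coset of $M\mathbb Z^d$. By WELLDOC, $M\mathbb Z^d+q\mathbb Z^d=\mathbb Z^d$ for all $q$, whence $\det M=\pm1$.

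In the same way, the differences of the vectors $p(n)$ at the occurrences of any given factor generate $\mathbb Z^d$, and finitely many occurrences suffice. For factors $w',w''$ of length $t$, consider the positions $i<|\sigma(w'_0)|$ at which $w''$ occurs in $\sigma(w')$. Let $D(w',w'')$ consist of the Parikh vectors of the corresponding prefixes of $\sigma(w')$. By primitivity, we can replace $\sigma$ by a power so that $M$ is positive and the differences of each $D(w',w'')$ generate $\mathbb Z^d$.

We use the numeration of Dumont and Thomas [7]. Given $n$, let $n^{(j)}$ be the index of the block containing position $n$ in $u=\sigma^j(u_0)\sigma^j(u_1)\cdots$. Let $w^{(j)}$ be the factor of length $t$ at position $n^{(j)}$. Then
$$p(n)=M^Jp(n^{(J)})+\sum_{j<J}M^j\omega_j,\qquad \omega_j\in D(w^{(j+1)},w^{(j)}). \tag{2.1}$$
Once $n^{(J)}$ and $w^{(0)},\dots,w^{(J-1)}$ are fixed, the positions $n$ correspond bijectively to all choices of the digits $\omega_j$.

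Suppose that (R) fails. Then some nonzero integer row vector $\beta$, supported on two letters, annihilates $V$. Its two entries have opposite signs, since $\beta f=0$. From $\beta F_0(M)=0$ we get $\|\beta M^j\|=O(j^d)$. By (2.1), $\beta p(n)=O((\log n)^{d+1})$, so the two letters are locked. Hence (R) holds.

Take $J$ to be a small constant times $\log m$, so that all words $\sigma^J(a)$ have length at most $m^{\varepsilon/2}$. Apart from at most $2m^{\varepsilon/2}$ positions, the segment is a union of such blocks. Apply Theorem 2.5, with a smaller $\varepsilon$, for each $n^{(J)}$ and each choice of the $w^{(j)}$ with $w^{(0)}=w$. The first term of (2.1) only multiplies the $\xi_a$ by units. ∎

*Proof of Theorem 2.3.* For (1), we may assume $\|h\|<\rho$. Split $S(h)$ according to the factor $w$ of length $t$ at position $n$. Let $h^{(a)}$ be the subvector of $h$ at the positions of $a$ in $w$, and put $H_a=\sum_ih^{(a)}_ig_a^i$. By (1.1), the phase at an occurrence of $w$ is a constant plus
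$$\sum_a\frac{z_aH_a}{m'}\,g_a^{p_a(n)}.$$
Let $q$ be the least common denominator of the fractions $z_aH_a/m'$. Then $qH_a\equiv0\pmod m$ for all $a$. Some $h^{(a)}$ is nonzero and has at most $t_a$ entries, so $q\|h\|\ge\rho$. Now $q$ is either the prime $m$ or a power of two, and $N\ge q^{\varepsilon/2}$. Proposition 2.6 with modulus $q$ gives (1).

For (2), choose $a$ attaining $\rho$ and a factor $w$ of length $t$ with $|w|_a=t_a$. Form $h$ by placing a vector that realizes $\rho_{t_a}(g_a,m)$ at the positions of $a$ in $w$. Then $\sum h_iZ_{n+i}$ is constant modulo $m$ on the occurrences of $w$. These have bounded gaps, so Lemma 1.2 applies when $m$ is large. For bounded $m$, take $h=(m,0,\dots,0)$.

Finally, let $a,a'$ be locked, and let $w$ be a factor containing both, of length $t$. Take a large prime $m$, a primitive root $g$ and zero increments. Put $g_a=g^\beta$ and $g_{a'}=g^{\beta'}$, and let the other multipliers be $g$. Only $O(m^{1/2})$ residues $g$ make one of these multipliers a root of a nonzero polynomial of degree less than $t$ with coefficients bounded by $m^{1/(2t)}$. So we can arrange that $\rho\ge m^{1/(2t)}$.

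Among the occurrences $n<m$ of $w$, some $m^{1-o(1)}$ share one value of $\beta p_a(n)-\beta'p_{a'}(n)$. Choose the seeds so that, at these occurrences, the outputs for the first $a$ and the first $a'$ of $w$ coincide. Lemma 1.2 gives $h\ne0$ with $\|h\|=m^{o(1)}$ and $|S(h)|\ge m^{-o(1)}$. This contradicts (1). ∎

## 3. Anticoncentration and Smoothed Sums

In this section and the next two we prove Theorem 2.5. Constants may depend on $M$, $\mathcal D$ and $\varepsilon$. By fixing the highest digits, we may assume that $J=\lfloor\varepsilon_1\log m\rfloor$, where $\varepsilon_1>0$ is fixed and so small that $|\det M|^J\le m^{\varepsilon/2}$.

Let $\mathcal R$ be the ring $(\mathbb Z/m\mathbb Z)^d$, and put $\chi(v)=(g_a^{v_a})_a\in\mathcal R^\times$. A *block* is an interval of integers $I\subset[0,J)$. We put $\Omega_I=\prod_{j\in I}D_j$ and, for $\omega\in\Omega_I$, $v(\omega)=\sum_{j\in I}M^j\omega_j$.

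### 3.1. Anticoncentration

The first lemma is a form of the Erdős–Kahane argument; compare [6].

**Lemma 3.1.** *Let $(s_j)_{j\ge0}$ generate an abelian group $H$ of order $q$ and satisfy the recurrence with characteristic polynomial $F$. For $K>0$ put*
$$\Sigma=\sum_{y\in\operatorname{Hom}(H,\mathbb R/\mathbb Z)}\exp\Big(-K\sum_{j<n}\langle y(s_j)\rangle^2\Big).$$

1. *$\Sigma/q\le C(e^{-cn}+q^{-c})$, where $c,C>0$ depend only on $F$ and $K$.*
2. *If $n\ge C\log2q$, then $\Sigma\le(2q)^{Ce^{-cK}}$, where $c,C>0$ depend only on $F$.*

*Proof.* Let $d'=\deg F$, and let $B$ be the sum of the absolute values of the coefficients of $F$. Cut the circle into $B$ equal half-open arcs, one centered at $0$, and group the characters $y$ according to the arcs containing $y(s_0),\dots,y(s_{n-1})$. Two characters in one group differ by an element of
$$\mathcal B=\{y:\langle y(s_j)\rangle<1/B\text{ for all }j<n\}.$$
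Hence
$$\Sigma\le|\mathcal B|\,\big(1+Be^{-K/(4B^2)}\big)^n. \tag{3.1}$$
For $y\in\mathcal B$, the lifts $\tilde y_j\in(-1/B,1/B)$ of the $y(s_j)$ satisfy the recurrence exactly, because the error is an integer of modulus less than $1$.

By Kronecker's theorem, there is $k$ such that each irreducible factor of $F$ has a root $\lambda$ with $|\lambda|^k\ge2$. Let $\mathcal P$ be the set of polynomials in $x^k$ with coefficients $0,1$ and degree at most $n-d'$ in $x$. Then $|\mathcal P|\ge2^{(n-d')/k}$. The difference of two distinct members does not vanish at these roots. Its resultant with $F$ is therefore a nonzero integer, of size at most $C^n$.

Consider the map
$$P=\sum_jP_jx^j\ \longmapsto\ \Big(\sum_jP_js_{j+i}\Big)_{i<d'}. \tag{3.2}$$
If two members of $\mathcal P$ have the same image, their difference annihilates the sequence, and so does the resultant. Then $q\le C^{nd'}$. So (3.2) is injective when $n\le c\log q$, and in that case the set $Y$ of subset sums of $s_0,\dots,s_{n-1}$ has at least $|\mathcal P|^{1/d'}$ elements.

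By Parseval's identity for the indicator of $Y$, at most $2q/|Y|$ characters satisfy $\langle y(s_j)\rangle\le1/(10n)$ for all $j<n$. The lifts $(\tilde y_j)_{j<n}$ lie in the unit ball of a normed space of dimension at most $d'$. This ball is covered by $(Cn)^{d'}$ sets of diameter $1/(10n)$. Thus $|\mathcal B|\le Cqe^{-c'n}$ for $n\le c\log q$.

Since $\Sigma$ decreases with $n$, (3.1) gives (1) for one sufficiently large $K$. The other values of $K$ follow by monotonicity and Hölder's inequality.

For (2), suppose $0\ne y\in\mathcal B$. The map (3.2), applied to the nonzero real sequence $\tilde y_j$, is again injective. Its values lie in $(q^{-1}\mathbb Z\cap[-n,n])^{d'}$, so $|\mathcal P|\le(2qn+1)^{d'}$. Hence $\mathcal B=\{0\}$ for $n=\lceil C\log2q\rceil$, and (3.1) applies. ∎

**Lemma 3.2.** *Let $I$ be a block of length at least $\eta\log m$, and let $x=\chi(v(\omega))$ with $\omega$ uniform in $\Omega_I$. For each $q\mid m$ and $a\ne a'$, each of $x_a$ and $x_a/x_{a'}$ takes any given value modulo $q$ with probability at most $Cq^{-c}$. Here $c,C>0$ depend on $\eta$.*

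*Proof.* Let $j_0=\min I$, and let $\varphi$ be the homomorphism $\chi_a$ or $\chi_a/\chi_{a'}$, reduced modulo $q$. By (R) and the positivity of $f$, the group $\varphi(L)$ contains $g_a^{\Delta}$ for a fixed positive integer $\Delta$.

The sublattice $M^{j_0}L$ has index $|\det M|^{j_0}$ in $L$. If $m$ is a power of two, this index is odd and $g_a$ has order at least $q/4$. If $q=m$ is prime, the index is at most $m^{\varepsilon/2}$. In both cases $|\varphi(M^{j_0}L)|\gg q^{\varepsilon/2}$. So for some vector $z$ of a fixed basis of $L$, the sequence $s_j=\varphi(M^{j_0+j}z)$ generates a group of order $\gg q^{\varepsilon/(2d)}$.

The vector $z$ is a sum of boundedly many elements of each $D-D$. Hence, for a fixed $K>0$ and every homomorphism $y:\mathbb Z^d\to\mathbb R/\mathbb Z$,
$$|\mathbb E\,e(y(\omega_j))|\le\exp(-K\langle y(z)\rangle^2).$$
Fourier inversion and Lemma 3.1(1) complete the proof. ∎

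### 3.2. Smoothed Sums

Cancellation is easier to obtain if every digit is replaced by a sum of many independent digits. For prime moduli we use the following theorem of Bourgain [4].

*For $0<\gamma<1/4$ and $n\ge2$ there is $\delta>0$ with the following property. If $m$ is a large prime and $A_1,\dots,A_n\subset\mathbb F_m$ satisfy $|A_i|>m^\gamma$ and $\prod|A_i|>m^{1+\gamma}$, then the average of $e(x_1\cdots x_n/m)$ over $A_1\times\dots\times A_n$ has modulus at most $m^{-\delta}$.*

For powers of two an elementary bound suffices.

**Lemma 3.3.** *Let $n\ge2$, $k\ge1$ and $l=\lceil k/n\rceil$. Let $x_1,\dots,x_n$ be independent random $2$-adic integers. Suppose that, for all $s\le2l$, each lies in any given class modulo $2^s$ with probability at most $\Lambda2^{-s}$. Then, for odd $\xi$,*
$$|\mathbb E\,e(\xi x_1\cdots x_n/2^k)|^{2^n}\le(\Lambda(l+1))^n\,2^{-l/2}.$$

*Proof.* Choose integers $0\le k_i\le l$ with $\sum k_i=k-l$. Let $x_i'$ be a conditionally independent copy of $x_i$ given $x_i\bmod2^{k_i}$, and put $z_i=(x_i-x_i')/2^{k_i}$. Apply Cauchy–Schwarz once in each variable, conditionally on these classes, and then average over the classes. This bounds the left side by $\mathbb E\,e(\xi z_1\cdots z_n/2^l)$.

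The $z_i$ are independent. Each of the $2^{k_i}$ classes contributes at most $\Lambda2^{-k_i-l}$ to the probability of a given value of $z_i\bmod2^l$. So $z_i \bmod 2^l$ has density at most $\Lambda$ with respect to the uniform law.

A product of $n-1$ uniform residues modulo $2^l$ takes each value with probability at most $(l+1)^n2^{-l}$, because the mean of $\gcd(z,2^l)$ is at most $l+1$. The squared Fourier coefficients of $z_1$ sum to at most $\Lambda$. Average over $z_1$ first, take absolute values, and replace the other $z_i$ by uniform variables at a cost of $\Lambda^{n-1}$. Cauchy–Schwarz gives the bound. ∎

**Proposition 3.4.** *There is a constant $C_1$ with the following property. Let $0<\eta\le1$, let $K\ge C_1\eta^{-2}$ be an integer, and let $v^\circ\in L$ have positive coordinates. For a block $I$ of length at least $\eta\log m$, put*
$$v^*=\sum_{j\in I}\zeta_jM^jv^\circ, \tag{3.3}$$
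*where the $\zeta_j$ are independent sums of $K$ uniform random signs. Then there are $\delta,C>0$, depending on $\eta,K,v^\circ$, such that*
$$|\mathbb E\,e(\xi g_a^{v^*_a}/q)|\le Cq^{-\delta}$$
*for every $a$, every $q\mid m$ and every $\xi$ coprime to $q$.*

*Proof.* We may assume that $m$ is large. The vector $v^*$ is a sum of $K$ independent copies of $v'=\sum_{j\in I}\pm M^jv^\circ$. Up to a translation, $v'_a$ is a random subset sum of the integers $s_j=2(M^jv^\circ)_a$. Its Fourier coefficients are bounded by $\exp(-\sum_{j\in I}\langle y(s_j)\rangle^2)$.

The $s_j$ satisfy the recurrence given by $F$. By Cayley–Hamilton, those with $j\ge j_0=\min I$ generate an ideal containing $2v^\circ_a(\det M)^{j_0}$.

Let $m$ be prime. Modulo the order of $g_a$, these $s_j$ generate a group of order at least $m^{\varepsilon/2}/(2v^\circ_a)$. By Lemma 3.1(1), $g_a^{v'_a}$ takes each value with probability at most $m^{-c_1\eta}$. Here $0<c_1<1/4$ is independent of $\eta$ and $v^\circ$. The law of $g_a^{v'_a}$ is thus a mixture of uniform laws on sets of size $\lfloor m^{c_1\eta}\rfloor$. Bourgain's theorem applies with $\gamma=c_1\eta/2$ as soon as $K\ge2/\gamma$.

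Now let $q=2^k>1$. Take $n=\lceil C'/\eta\rceil$ with $C'$ large, and put $l=\lceil k/n\rceil$. Then $I$ is long enough for Lemma 3.1(2) to apply modulo $2^s$ for all $s\le2l$. Choose $K_0=O(\log n)$ so that the exponent $Ce^{-cK_0}$ in that lemma is at most $1/(8n)$.

Form $n$ disjoint groups of $K_0$ copies of $v'_a$, and fix the remaining copies. Let $x_i$ be $g_a$ raised to the sum of the $i$-th group. Since $g_a^v\bmod2^s$ determines $v\bmod2^{s-2}$, Lemma 3.3 applies with $\Lambda=8v_a^\circ2^{l/(4n)}$. Its right side is $O((l+1)^n2^{-l/4})$, which gives the claim. ∎

## 4. Dense Sets of Digits

Suppose from now on that Theorem 2.5 is false. Then there is a sequence of instances with $m\to\infty$ in which the average has modulus at least $m^{-o(1)}$.

All objects below are sequences indexed by these instances, unless they are called *fixed*. Limits and $o(1)$ are taken along a nonprincipal ultrafilter. We write $X\gtrsim Y$ for $X\ge m^{-o(1)}Y$. A subset is *dense* if its relative size is $\gtrsim1$. In this section we show that every dense subset of $\Omega_I$ generates almost all of $\mathcal R$, using only short products.

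### 4.1. Carries

**Lemma 4.1.** *For every integer $K\ge2$ there are $v^\circ\in L$ with positive coordinates and $\ell=O(\log K)$ such that*
$$\zeta v^\circ=\sum_{i<\ell}M^ic_i(\zeta)\qquad(\zeta\in\mathbb Z,\ |\zeta|\le K).$$
*Here $c_i(-\zeta)=-c_i(\zeta)\in\mathbb Z^d$, and $\|c_i(\zeta)\|$ is bounded independently of $K$.*

*Proof.* By Dirichlet's theorem in a basis of $L$, there are $1\le n\le K^d$ and $v^\circ\in L$ with $\|v^\circ-nf\|\le C/K$. If $f$ is scaled beforehand so that its coordinates exceed $C$, then $v^\circ$ is positive.

Take the least $\ell$ with $\theta^\ell\ge K^{d+1}$. For $\zeta\ge0$, put $z_0=\zeta v^\circ$ and $z_\ell=0$. For $0<i<\ell$, let $z_i$ be an integer vector nearest to $\zeta n\theta^{-i}f$. Each $z_i$, including the first and the last, is within a bounded distance of $\zeta n\theta^{-i}f$. Hence $c_i(\zeta)=z_i-Mz_{i+1}$ is bounded, and the sum telescopes. Extend to $\zeta<0$ by oddness. ∎

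**Lemma 4.2.** *Fix $\eta>0$ and $K\ge2$, and take $v^\circ,\ell$ from Lemma 4.1. Let $|I|\ge\eta\log m$, and define $v^*$ by (3.3) on the block $I$ without its last $\ell$ elements. There is a fixed $b=O(\log K)$ such that, for every dense $A\subset\Omega_I$, some translate of the $b$-fold sumset of $v(A)$ contains $v^*$ with probability $\gtrsim1$.*

*Proof.* We first write $v^*$ as a constant plus $v(\omega^1)+\dots+v(\omega^b)$, where each $\omega^i$ is uniform in $\Omega_I$. The $\omega^i$ will not be independent of each other.

By Lemma 4.1, $v^*=\sum_{i<\ell}\sum_jM^{j+i}c_i(\zeta_j)$. Write each $c_i(\zeta_j)$ as a sum of a bounded number of elements of $D_{j+i}-D_{j+i}$, chosen as odd functions of $\zeta_j$. Then $v^*$ is a sum of $O(\ell)$ *layers* $\sum_{j\in I}M^j\delta_j$. Within one layer, the $\delta_j\in D_j-D_j$ are independent and symmetric.

Let $Q$ be a common multiple of the sizes of the sets in $\mathcal D$. Split each layer into $Q$ layers by sending each $\delta_j$, independently, to a uniformly chosen one. In each new layer $\mathbb P(\delta_j\ne0)\le1/Q$.

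For each nonzero $\delta\in D_j-D_j$, choose $\alpha(\delta)\in D_j$ so that $\alpha(\delta)-\alpha(-\delta)=\delta$. When $\delta_j\ne0$, put $(\omega_j,\omega_j')=(\alpha(\delta_j),\alpha(-\delta_j))$. By symmetry, the two partial laws are equal, and their mass is at most $1/|D_j|$. When $\delta_j=0$, we can therefore draw $\omega_j=\omega_j'$ so that both become uniform. The layer now equals $v(\omega)-v(\omega')$, with $\omega$ and $\omega'$ uniform in $\Omega_I$.

To remove the minus sign, let $\pi$ act on $\Omega_I$ by permuting each $D_j$ in a single cycle. The sum $\sum_{i<Q}v(\pi^i\omega')$ is constant. So $-v(\omega')$ is a constant plus $Q-1$ terms of the required kind. This gives the representation, with $b=O(\ell)$.

The set $A$ has density $e^{-o(|I|)}$. By the bounded differences inequality, some Hamming neighborhood of $A$ of radius $o(|I|)$ has measure at least $1-1/(2b)$. With probability at least $1/2$ it contains all the $\omega^i$. Changing $o(|I|)$ digits produces only $m^{o(1)}$ possible changes of $v$. So $m^{o(1)}$ translates of the sumset together contain $v^*$ with probability at least $1/2$. ∎

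### 4.2. Generating the Ring

Let $A\subset\Omega_I$ be dense. Divide the set $\chi(v(A))$ by one of its elements and call the result $T$, so that $1\in T$. Let $\mathcal S_b$ consist of those sequences of elements of $\mathcal R$ that are signed sums of boundedly many elements of the product set $T^b$. These are additive groups, increasing with $b$, and $\mathcal S_b\mathcal S_{b'}\subset\mathcal S_{b+b'}$.

**Proposition 4.3.** *Let $|I|\ge\eta\log m$, with $\eta\in(0,1]$ fixed. There are a fixed $b_1=O(\log(2/\eta))$ and a divisor $m_1=m^{o(1)}$ of $m$ such that $m_1\mathcal R\subset\mathcal S_{b_1}$.*

*Proof.* Take $K=\lceil4C_1\eta^{-2}\rceil$, and let $v^*$ and $b$ be as in Lemma 4.2.

*One coordinate.* Fix $a$. By Proposition 3.4 with $\eta/2$ and Fourier inversion, a sum of a fixed large number of independent copies of $\chi(v^*)_a$ has bounded density modulo $m$. By Lemma 4.2, all the corresponding copies of $\chi(v^*)$ lie in one unit multiple of $T^b$ with probability $\gtrsim1$. So the $a$-coordinates of the sums of that many elements of $T^b$ form a set $E$ of density $\tau\gtrsim1$.

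Let $x,x'$ be independent and uniform in $E$. At a frequency of additive order $q$, the Fourier coefficient of $xx'$ is at most $\tau^{-1}q^{-1/2}$, by Cauchy–Schwarz and Parseval modulo $q$.

Let $m_0$ be the largest divisor of $m$ not exceeding $100\tau^{-6}$, and consider the density of a sum of three independent such products. The frequencies of order greater than $m_0$ contribute at most
$$\sum_{q\mid m,\ q>m_0}\tau^{-3}q^{-1/2}<1.$$
The other frequencies contribute a function of the residue modulo $m_0$ with mean $1$. So the density is positive on a whole class modulo $m_0$.

Taking differences, and the largest $m_0$ over all $a$, we obtain a set $U$ of signed sums of a bounded number of elements of $T^{2b}$. Each coordinate projection of $U$ contains all multiples of $m_0=m^{o(1)}$.

*Two coordinates.* Let $\mathfrak p$ be the set of sequences of residues $y$ for which $\gcd(y,m)$ is not $m^{o(1)}$. Since $m$ is a prime power, $\mathfrak p$ is a prime ideal. We claim that, for $a\ne a'$, some $z\in\mathcal S_{2b+1}$ has $z_{a'}=0$ and $z_a\notin\mathfrak p$.

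Suppose not. For $0\le n\le m/m_0$, choose $w(n)\in U$ with $w(n)_{a'}=nm_0$. The elements $w(0)$ and $w(n)+w(1)-w(n+1)$ have zero $a'$-coordinate. Among their $a$-coordinates, take one whose gcd with $m$ is least. It divides all the others, and it lies in $\mathfrak p$. Hence $w(n)_a-nw(1)_a\in\mathfrak p$ for every $n$. Comparing $z$ with the appropriate $w(n)$, we get
$$m_0z_a-w(1)_a\,z_{a'}\in\mathfrak p\qquad\text{whenever } z\in\mathcal S_{2b+1}\text{ and } m_0\mid z_{a'}. \tag{4.1}$$

At least $m/m_0^2$ elements of $U$ have distinct $a$-coordinates and the same $a'$-coordinate modulo $m_0$. Some difference $z$ of two of them has $\gcd(z_a,m)\le m_0^2$, so $z_a\notin\mathfrak p$. Applying (4.1) to $z$ and to $xz$, where $x\in T$, gives
$$m_0z_a(x_a-x_{a'})\in\mathfrak p.$$
Thus $x_a-x_{a'}\in\mathfrak p$. Choose $x$ so that $q=\gcd(x_a-x_{a'},m)$ is least. Then $q$ is at least a fixed positive power of $m$, and $\chi_a/\chi_{a'}$ is constant modulo $q$ on $v(A)$. Since $A$ is dense, this contradicts Lemma 3.2. The claim follows.

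*All coordinates.* Multiply the elements given by the claim over all $a'\ne a$, and then multiply by $U$. This gives all multiples of some divisor $m^{o(1)}$ of $m$ on the $a$-th coordinate axis. Summing over $a$ proves the proposition, with $b_1=d(2b+1)$. ∎

## 5. Approximate Subgroups

### 5.1. Basic Definitions

Let $G=\xi\mathcal R$ and $\psi(y)=e(\sum_ay_a/m)$. If $\mu$ is the law of a random $x\in\mathcal R$, put $\hat\mu(y)=\mathbb E\,\psi(yx)$.

A *$K$-approximate group* is a symmetric set $W\ni0$ such that $2W=W+W$ is covered by $K$ translates of $W$. We use two standard results from [16, Chapter 2].

- *Ruzsa's covering lemma.* If $|X+Y|\le K|Y|$, then $X$ is covered by $K$ translates of $Y-Y$.
- *The Balog–Szemerédi–Gowers theorem.* Suppose $y_1-y_2=y_3-y_4$ has at least $|B|^3/K$ solutions in $B$, where $K\ge2$. Then there is a $K^{O(1)}$-approximate group of size at most $K^{O(1)}|B|$, some translate of which contains $K^{-O(1)}|B|$ elements of $B$.

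A *near-subgroup* is an $m^{o(1)}$-approximate group in $G$. Its coarse dimension (compare [9]) is $\dim W=\lim\log|W|/\log m$. We write $W\preceq W'$ if $W$ is covered by $m^{o(1)}$ translates of $W'$.

Sums and dilates of near-subgroups are near-subgroups. So is $W\wedge W'=2W\cap2W'$, because each intersection of a translate of $W$ with a translate of $W'$ lies in a translate of $W\wedge W'$. Counting representations of sums gives
$$|W||W'|\le|W+W'|\,|W\wedge W'|\le|3W||3W'|.$$
Therefore
$$\dim(W+W')+\dim(W\wedge W')=\dim W+\dim W'. \tag{5.1}$$

### 5.2. Two Lemmas

The first lemma follows the proof of the asymmetric Balog–Szemerédi–Gowers theorem [16].

**Lemma 5.1.** *Let $\nu$ be a probability measure on $G$ with $\sum_y\nu(y)|\hat\mu(y)|\gtrsim1$. Then there is a near-subgroup $W$ such that one translate of $W$ has $\nu$-measure $\gtrsim1$, and the mean of $|\hat\mu|$ over some translate of $W$ in $G$ is $\gtrsim1$.*

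*Proof.* Let $2\alpha_0$ be the given sum. Put $\alpha_{i+1}=\alpha_i^2/2$ and $\Gamma_i=\{y\in G:|\hat\mu(y)|\ge\alpha_i\}$. Then $\nu(\Gamma_0)\ge\alpha_0$. Let $\nu_0$ be $\nu$ conditioned on $\Gamma_0$.

Suppose $\nu_i$ is supported on $\Gamma_i$, and let $y,y'$ be independent with law $\nu_i$. With suitable unimodular numbers $c(y)$, Cauchy–Schwarz gives
$$\alpha_i^2\le|\mathbb E_x\mathbb E_y\,c(y)\psi(yx)|^2\le\mathbb E|\hat\mu(y-y')|.$$
So $y-y'\in\Gamma_{i+1}$ with probability at least $\alpha_{i+1}$. Let $\nu_{i+1}$ be the law of $y-y'$ conditioned on this event.

Let $n\to\infty$ so slowly that $\alpha_0\cdots\alpha_n\gtrsim1$. All the $\ell^2$-norms $\|\nu_i\|_2$ lie in $[m^{-d/2},1]$, so some $i<n$ has $\|\nu_{i+1}\|_2\ge m^{-d/n}\|\nu_i\|_2$. With $\check\nu_i(y)=\nu_i(-y)$, this gives
$$\|\nu_i*\check\nu_i\|_2\gtrsim\|\nu_i\|_2.$$

The square root of the left side is a norm of $\nu_i$. The values below $m^{-2d}$ contribute negligibly, and the others fall into $O(\log m)$ dyadic ranges. So there are $\beta>0$ and a set $B\subset\Gamma_i$, on which $\beta\le\nu_i<2\beta$, such that
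$$\beta^2E^{1/2}\gtrsim\|\nu_i\|_2\ge\beta|B|^{1/2}.$$
Here $E$ is the number of additive quadruples in $B$. Since $E\le|B|^3$ and $\beta|B|\le1$, we get $\beta|B|\gtrsim1$ and $E\gtrsim|B|^3$.

The Balog–Szemerédi–Gowers theorem gives a translate of a near-subgroup $W$ whose intersection with $B$ is dense in both. On this translate $|\hat\mu|$ has mean $\gtrsim1$, and its $\nu_i$-measure is $\gtrsim1$. Finally,
$$\max_s\nu_j(s+W)\ge\alpha_{j+1}\max_s\nu_{j+1}(s+W)$$
for each $j$. This transfers the last property back to $\nu$. ∎

For a list $T_0$ of units of $\mathcal R$, of fixed length, write $T_0W=\sum_{x\in T_0}xW$. The point of the next lemma is that its bound depends neither on the length of the list nor on the number of summands.

**Lemma 5.2.** *Fix $\kappa>0$ and a positive integer $b\le1/\kappa$. Let $1\in T_0$, and let $W$ be a near-subgroup with $\dim T_0W\le\dim W+\kappa^2$. If $\lambda$ is a signed sum of boundedly many elements of $T_0^b$, then*
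$$\dim(W+\lambda W)\le\dim W+8\kappa.$$

*Proof.* For a near-subgroup $X$, put
$$\Phi(X)=\dim T_0X-(1+\kappa)\dim X.$$
This function is bounded, and it is invariant under multiplication by units. We have $T_0(X+Y)=T_0X+T_0Y$ and $T_0(X\wedge Y)\subset T_0X\wedge T_0Y$. So (5.1) gives
$$\Phi(X+Y)+\Phi(X\wedge Y)\le\Phi(X)+\Phi(Y).$$

Choose $X\preceq W$ with $\Phi(X)$ within $\tau$ of the infimum over all near-subgroups $\preceq W$. For any near-subgroup $Y$ and unit $y$, we have $y^{-1}(Y\wedge yX)\preceq W$. Therefore $\Phi(Y+yX)\le\Phi(Y)+\tau$.

Put $X_0=X$ and $X_{i+1}=T_0X_i$. Each $X_i$ is a sum of $|T_0|^i$ unit multiples of $X$. Choosing $\tau$ small enough, we obtain, for all $i\le b$,
$$\Phi(X_i)\le\Phi(W)+\kappa^2\le2\kappa^2-\kappa\dim W.$$
In terms of $\gamma_i=\dim X_i-\dim W+2\kappa$, this reads $\gamma_{i+1}\le(1+\kappa)\gamma_i$. Since $\gamma_1\ge\gamma_0$, we have $\gamma_0\ge0$. Also $\gamma_0\le2\kappa$, so $\gamma_b\le6\kappa$. Thus
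$$\dim X\ge\dim W-2\kappa,\qquad \dim X_b\le\dim W+4\kappa.$$

By the covering lemma, $W$ is covered by $m^{2\kappa+o(1)}$ translates of $2X$. Moreover $X+\lambda X$ lies in a bounded iterated sumset of $X_b$. Hence $\dim(W+\lambda W)\le\dim X_b+4\kappa$. ∎

### 5.3. Proof of Theorem 2.5

Fix a large integer $r$. Partition $[0,J)$ into blocks $I_0,\dots,I_{r+1}$. The first and the last have length at least $J/4$, and the others at least $J/(4r)$. Let $x_i=\chi(v(\omega|_{I_i}))$. These are independent units, and by assumption
$$|\mathbb E\,\psi(\xi x_0x_1\cdots x_{r+1})|\gtrsim1.$$
Let $c_0$ be the exponent of Lemma 3.2 for the two long blocks, and put $n=\lceil(d+1)/c_0\rceil$. Neither number depends on $r$.

*A chain of near-subgroups.* Let $\mu_i$ be the law of $x_{i+1}\cdots x_{r+1}$. Lemma 5.1, applied to $\mu_0$ and the law of $\xi x_0$, gives a near-subgroup $W_0$. Some translate of $W_0$ contains $\xi x_0$ with probability $\gtrsim1$.

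Suppose that $|\hat\mu_{i-1}|$ has mean $\gtrsim1$ on a translate of $W_{i-1}$, where $1\le i\le r$. Let $y$ be uniform on this translate and independent of $x_i$. Since $\hat\mu_{i-1}(y)=\mathbb E_{x_i}\hat\mu_i(yx_i)$, Lemma 5.1 applies to $\mu_i$ and the law of $yx_i$. It gives $W_i$.

There is then a dense set $A_i\subset\Omega_{I_i}$ with the following property: for every $x\in\chi(v(A_i))$, some dense subset $Y$ of $W_{i-1}$ satisfies $x(Y-Y)\subset2W_i$. By the covering lemma,
$$xW_{i-1}\preceq W_i\qquad\text{for all }x\in\chi(v(A_i)). \tag{5.2}$$
In particular, $\dim W_i$ is nondecreasing in $i$.

*The last block bounds the chain.* Let $x,x'$ be independent copies of $x_{r+1}$. Some coordinate of $\xi$ is a unit, so Lemma 3.2 gives
$$\sum_{y\in G}|\hat\mu_r(y)|^2=|G|\,\mathbb P\big(\xi(x-x')=0\big)\le C|G|m^{-c_0}.$$
Hence $\dim W_r\le\dim G-c_0$.

*A middle block gives almost invariance.* Put $\kappa=\sqrt{d/r}$. Some $1\le i\le r$ has $\dim W_i\le\dim W_{i-1}+\kappa^2$. Let $W=W_{i-1}$, and form $T$ from $A_i$ as in Section 4.2. By (5.2), every list $T_0$ of fixed length from $T$ satisfies $\dim T_0W\le\dim W+\kappa^2$.

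Proposition 4.3 applies with $b_1=O(\log r)$, and $b_1\le1/\kappa$ if $r$ is large. By Lemma 5.2,
$$\dim(W+\lambda W)\le\dim W+8\kappa\qquad\text{for all }\lambda\in m_1\mathcal R.$$
So each such $\lambda W$ is covered by $m^{8\kappa+o(1)}$ translates of $2W$. By (5.2), some unit multiple of $W_0$ is $\preceq W$. Consequently, for all $\lambda_1,\dots,\lambda_n\in m_1\mathcal R$,
$$\dim(\lambda_1W_0+\dots+\lambda_nW_0)\le\dim G-c_0+8n\kappa. \tag{5.3}$$

*The first block gives a contradiction.* Let $x^{(1)},\dots,x^{(n)}$ be independent copies of $x_0$, and put $Y=\sum_j\lambda_j\xi x^{(j)}\in G$. Average the collision probability of $Y$ over independent uniform $\lambda_j\in m_1\mathcal R$. By orthogonality, the result is
$$\frac1{|G|}\sum_{y\in G}\mathbb P\big(m_1y(x-x')=0\big)^n,$$
where $x,x'$ are now independent copies of $x_0$.

At most $q^d$ elements $y$ have additive order $q$. For each of them, the probability is at most $C(m_1/q)^{c_0}$, by Lemma 3.2. By the choice of $n$, the displayed expression is at most $m^{o(1)}/|G|$.

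Choose the $\lambda_j$ so that the collision probability is at most this value. With probability $\gtrsim1$, the element $Y$ lies in one translate of $\sum_j\lambda_jW_0$. By Cauchy–Schwarz, that set has dimension $\dim G$. Now (5.3) gives $c_0\le8n\sqrt{d/r}$, which is false for large $r$. This proves Theorem 2.5, and with it Theorem 2.3. ∎

## 6. Consequences for Statistical Tests

The *serial test* in dimension $t$ measures the discrepancy $D_N$ of the points $(Z_n,\dots,Z_{n+t-1})/m$ of a segment. This is the supremum, over axis-parallel boxes, of the absolute difference between the proportion of points in the box and its volume.

**Corollary 6.1.** *Under the hypotheses of the first part of Theorem 2.3, there are $\delta,C>0$, depending only on $u,t,\varepsilon$, such that*
$$C^{-1}\rho^{-t}\le D_N\le C\rho^{-\delta}.$$
*In particular, along any family of generators and segments with $N\ge m^\varepsilon$, we have $D_N\to0$ if and only if $\rho_{t_a}(g_a,m)\to\infty$ for every $a$.*

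*Proof.* The upper bound follows from Theorem 2.3(1) and the Erdős–Turán–Koksma inequality with cutoff $\rho^{1/2}$. The Koksma–Hlawka inequality [13] gives $|S(h)|\le C_t\|h\|^tD_N$ for $h\neq0$, so Theorem 2.3(2) gives the lower bound. ∎

These results give asymptotic counterparts of several observations reported in [1].

1. **Copies of one LCG are as good as different LCGs.** The threshold $\rho$ involves each multiplier separately, and it does not involve the seeds.

2. **Interleaving raises the usable dimension.** Let $\phi$ be the golden ratio. For the Fibonacci word, $\max_at_a=\lceil t/\phi\rceil$. As an example, fix $s$ and take $m=2^{ks}$ and $g=5+2^k$, with $k\to\infty$. Expanding polynomials around $5$ shows that $\rho_s\gg2^k$, while $\rho_{s+1}\le6^s$. The LCG fails in dimension $s+1$. Its Fibonacci combination with itself passes in exactly the dimensions $t\le\phi s$.

3. **The weaker generator belongs on the rarer letter.** As $t$ grows, $t_a/t$ tends to the frequency of $a$, so a rare letter is tested in a lower dimension. The largest frequency is about $0.618$ for the Fibonacci word and $0.544$ for the Tribonacci word. This agrees with the better results observed for the latter.

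4. **The defect of the components is postponed but not removed.** By Theorem 2.3(2), a Fourier coefficient of constant size remains at a frequency of order at most $\rho$, however long the segment is.

## 7. Open Problems and Future Research

Our proof gives no numerical value for $\delta$. It would be useful to have constants that are meaningful for $m=2^{64}$, and to treat tests other than the serial and spectral ones. A second problem is to handle arbitrary moduli, and linear generators over $\mathbb F_2$ such as the Mersenne twister. For the latter, the Frobenius automorphism can relate two components, so the argument of Proposition 4.3 has to change. On the combinatorial side, one may ask what replaces the absence of locked letters for nonprimitive morphisms, and for words of linear complexity that are not morphic.
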